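\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title[Eisenstein cohomology from a four-dimensional complex]
{Eisenstein cohomology from a four-dimensional complex.
A short proof for quaternionic $GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

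\begin{abstract}
We give a short proof of Grobner's description of the Eisenstein cohomology of
$GL_2$ over a definite quaternion algebra $D/\Q$, for arbitrary coefficients.
The residual classes are read off from a cochain complex of total dimension four
and one elementary integral. The proof uses no classification of representations
of $SL_2(\HH)$ and no normalization of intertwining operators. It also corrects
the statement in degree $2$ for coefficients which are not self-dual.
\end{abstract}
\maketitle

\section*{Introduction}

This note returns to a theorem of H.~Grobner, \cite[Thm.~3.2]{gro}. Following
G.~Harder's work on groups of rank one \cite{har75,har87}, he determined the
Eisenstein cohomology $H^*_{Eis}(G,E)$ of $G=GL_2(D)$, where $D/\Q$ is a
definite quaternion algebra and $E$ is an irreducible algebraic representation.
Degrees $2,3,4$ come from holomorphic values of Eisenstein series. Degrees $0,1$
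come from residues, and these occur exactly when the highest weight of $E$ is a
multiple of the second fundamental weight. The results of \cite{gro} on cuspidal
cohomology are separate from this theorem and are not treated here.

The original proof overcomes two difficulties. The first is to find the poles of
the Eisenstein series. This is done by normalizing the local intertwining
operators, in three cases, by results of M\oe glin--Waldspurger and Grbac. The
second is to decide which classes survive in automorphic cohomology. This uses
the Vogan--Zuckerman classification, composition series of principal series,
a theorem of Schwermer for the holomorphic classes, and two results of
Rohlfs--Speh \cite{rs87,rs11} for the residual ones.

None of these tools is needed. Where a pole can occur, the cochain complex of
the archimedean induced representation consists of four lines. The complex of
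the residual representation at infinity is a quotient of one such complex and a
subcomplex of another. This forces its two middle terms to vanish. Its two outer
terms survive because
\[
\int_0^\infty\!\!\int_0^\infty\frac{(1+u)^m\,du\,dv}{(1+u+v)^{m+s+2}}
=\frac1{s(s+m+1)}\neq0 .
\]
One long exact sequence then gives all degrees at once, see
Theorem~\ref{thm:main}. The same integral, together with sections supported in
the big cell, produces the poles. We quote only the general theory of Eisenstein
series, Kostant's theorem, the Gindikin--Karpelevich formula, and the classical
Jacquet--Langlands and Rankin--Selberg theorems for $GL_2$. All of these are
also used in \cite{gro}.

Several parts of the argument have precedents. Our exact sequence is the Franke
filtration for a maximal parabolic subgroup, described by Grbac \cite{grbac} and
applied to residual classes in much greater generality in \cite{gro13}; we
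derive it directly. That the upper class of a residual representation dies goes
back to \cite{rs87}. Closest to our method is recent work of Mundy \cite{mundy},
who computes the connecting homomorphism and compares the differentials at $s$
and $-s$ through the intertwining operator. He assumes that the real group has
discrete series, which excludes $SL_2(\HH)$, and obtains the archimedean
structure by cohomological induction. For related non-vanishing results see
\cite{schw20,gro26}. Sections supported in the big cell are a standard device of
the Langlands--Shahidi method, and computing an intertwining operator on a
single $K$-type is familiar from \cite{har87}. Our contribution is to show that
the elementary Propositions~\ref{prop:integral} and~\ref{prop:four} can replace
the archimedean structure theory.

\section{The group and its coefficient modules}

\subsection{The groups}
Let $\nu$ and $\det'$ be the reduced norms of $D$ and $M_2(D)$. Let $P=LN$ be
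the upper triangular parabolic subgroup of $G=GL_2(D)$, with
$L=D^\times\times D^\times$, and put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
We have $G(\R)=\R_{>0}\times SL_2(\HH)$. In $SL_2(\HH)$ we use the subgroups
$K=Sp(2)$, $M=Sp(1)\times Sp(1)$ and $A=\{\diag(t,t^{-1}):t>0\}$. The
complexified Lie algebras of $SL_2(\HH)$, $K$, $A$, $N(\R)$ are
$\fg,\fk,\fa,\fn$. Fix a maximal order $\mathcal O\subset D$ and define
$y:G(\A)\to\R_{>0}$, and likewise its local factors, by
\[
y\big(n\diag(d_1,d_2)\kappa\big)=|\nu(d_1)/\nu(d_2)|^{1/2},\qquad
n\in N(\A),\ \kappa\in K\times\textstyle\prod_pGL_2(\mathcal O_p).
\]
The modulus character of $P(\A)$ is $y^4$.

Write quaternions as complex matrices
$x=\left(\begin{smallmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{smallmatrix}\right)$.
Then $SL_2(\HH)\subset SL_4(\C)$ and $K\subset U(4)$. The diagonal torus of $M$
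is a maximal torus of $K$, and the standard basis $e_1,\dots,e_4$ of $\C^4$ has
weights $(1,0),(-1,0),(0,1),(0,-1)$ under it. We write $[a,b]$ for the
$M$-module $\Sym^a\C^2\otimes\Sym^b\C^2$; its conjugate by $w$ is
$[a,b]^w=[b,a]$. We write $W_m$ for the irreducible $K$-module of highest weight
$(m,m)$. Finite-dimensional representations of $M$ and $K$ are self-dual. As an
$M$-module, $\fg/\fk\cong\fa\oplus\fn\cong[0,0]\oplus[1,1]$; as a $K$-module it
is $W_1$.

\subsection{Kostant's theorem}\label{sec:kostant}
Let $E$ be the irreducible algebraic representation of $SL_4(\C)$ of highest
weight
\[
\lambda=n_1\omega_1+n_2\omega_2+n_3\omega_3=c_1\alpha_1+c_2\alpha_2+c_3\alpha_3,
\]
written in terms of the fundamental weights and of the simple roots. We let
$\R_{>0}\subset G(\R)$ act trivially on $E$. Define $M$-modules $F_q$ and
numbers $s_q\ge0$ by
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
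q&F_q&\multicolumn{1}{c}{s_q}\\\hline
2&[n_1+n_2+n_3+2,\ n_2]&\frac12|n_3-n_1|=|c_3-c_1|\\
3&[n_2+n_3+1,\ n_1+n_2+1]&\frac12(n_1+n_3)+1=c_1-c_2+c_3+1\\
4&[n_3,\ n_1]&\frac12(n_1+n_3)+n_2+2=c_2+2
\end{array}
\]
where the two entries of $F_2$ are to be interchanged if $n_3<n_1$. By Kostant's
theorem \cite[III.3.1]{bw}, $H^*(\fn,E)$ is the sum of six pairwise inequivalent
$MA$-modules:
\begin{equation}\label{eq:kostant}
F_q\otimes y^{-s_q-2}\ \text{ in degree }q,\qquad
F_q^w\otimes y^{s_q-2}\ \text{ in degree }4-q\qquad(q=2,3,4).
\end{equation}
To check the table, let $\lambda+\rho=(x_1,\dots,x_4)$, so that
$x_j-x_{j+1}=n_j+1$. Each decomposition $\{1,2,3,4\}=\{a<b\}\sqcup\{c<d\}$
contributes $[x_a-x_b-1,\,x_c-x_d-1]\otimes y^{(x_a+x_b-x_c-x_d)/2-2}$ in
degree $a+b-3$.

\section{Background on automorphic cohomology}

\subsection{Induced representations}\label{sec:induced}
The letters $\sigma,\tau$ denote irreducible automorphic representations on the
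compact space $D^\times\R_{>0}\backslash D_\A^\times$. They occur with
multiplicity one, and the one-dimensional ones are the $\chi\circ\nu$, with
$\chi$ a character of $\Q^\times\R_{>0}\backslash\A^\times$; see
\cite{jl}, \cite[\S8]{gj}.

Every irreducible representation of $Sp(1)$ is some $\sigma_\infty$. Indeed,
since $D$ is definite, $D^\times$ meets a compact open subgroup
$U\subset D_{\A_f}^\times$ in a finite group, which is trivial for small $U$.
Then $Sp(1)$ is an open and closed subset of
$D^\times\R_{>0}\backslash D_\A^\times/U$, and the Peter--Weyl theorem applies.

For $\pi=\sigma\otimes\tau$, let $I(\pi,s)$ be the space of smooth $K$-finite
functions $f:G(\A)\to\pi$ with $f(nlg)=y(l)^{s+2}\pi(l)f(g)$ for $n\in N(\A)$,
$l\in L(\A)$. We also view $f$ as the scalar function $g\mapsto f(g)(1)$. There
is a factorization $I(\pi,s)=I_\infty(\pi_\infty,s)\otimes I_f(\pi,s)$. Put
$\pi^w(l)=\pi(wlw)$, so that $\pi^w\cong\tau\otimes\sigma$.

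\subsection{Eisenstein series}
For $f\in I(\pi,s_0)$ put $f_s=y^{s-s_0}f\in I(\pi,s)$ and
\[
\Eis(f,s)(g)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}f_s(\gamma g),\qquad
(\cM(s)f_s)(g)=\int_{N(\A)}f_s(wng)\,dn .
\]
We use the following general facts, due to Langlands; see
\cite[I.4.10--11, II.1, IV.1.8--11, IV.3.12]{mw}.
\begin{enumerate}
\item[(E1)] Both expressions converge absolutely for $\mathrm{Re}\,s>2$ and
continue meromorphically. They are equivariant maps from $I(\pi,s)$ to
automorphic forms and to $I(\pi^w,-s)$, respectively. The constant term of
$\Eis(f,s)$ along $P$ is $f_s+\cM(s)f_s$.
\item[(E2)] Both are holomorphic at $s=0$ and have at most simple poles at real
$s>0$. A residue of $\Eis(f,s)$ at such a point is square-integrable, and it
vanishes if its constant term does.
\item[(E3)] If $\sigma\ne\tau$, there is no pole at real $s>0$.
\end{enumerate}
The last fact is immediate from the Maass--Selberg relation. For
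$\sigma\ne\tau$ it has no cross terms, so the squared norm of the series
truncated at height $Y$ is
$(Y^{2s}\|f\|^2-Y^{-2s}\|\cM(s)f_s\|^2)/2s$. As this is non-negative,
$\cM(s)f_s$ is locally bounded for $s>0$.

\subsection{Definition of Eisenstein cohomology}
For a $(\fg,K)$-module $X$ we abbreviate
\[
C^j(X)=\Hom_K\big(\Lambda^j(\fg/\fk),X\otimes E\big),\qquad
H^j(X)=H^j(\fg,K;X\otimes E).
\]
The functors $C^j$ are exact. Let $\cA_{Eis}$ be the space of automorphic forms
on $\R_{>0}G(\Q)\backslash G(\A)$ which are orthogonal to the cusp forms and
whose generalized infinitesimal character is that of the dual $\check E$. By
definition, $H^j_{Eis}(G,E)=H^j(\cA_{Eis})$.

As in \cite{gro}, we start from the decomposition of $\cA_{Eis}$ by cuspidal
support \cite[Thm.~1.4]{fs}. It has one summand for each pair
$\{(\pi,s_0),(\pi^w,-s_0)\}$ such that $\pi_\infty\otimes y^{-s_0-2}$ occurs in
$H^*(\fn,E)$. This summand is spanned by the Laurent coefficients at $s_0$ of
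the series $\Eis(f,s)$, $f\in I(\pi,s_0)$. Let $\Phi_q$ be the set of
$\pi=\sigma\otimes\tau$ with $\pi_\infty\cong F_q$, and let $\cA_\pi$ be the
summand attached to $(\pi,s_q)$. Then \eqref{eq:kostant} gives
\begin{equation}\label{eq:dec}
H^j_{Eis}(G,E)=\bigoplus_{q=2}^4\ \bigoplus_{\pi\in\Phi_q}H^j(\cA_\pi).
\end{equation}

\section{Computation of Eisenstein cohomology}

Fix $q\in\{2,3,4\}$ and $\pi=\sigma\otimes\tau\in\Phi_q$. Put
\[
i=4-q,\quad s_0=s_q,\quad F=F_q,\quad V=I(\pi,s_0)=V_\infty\otimes V_f,\quad
V_\infty^-=I_\infty(F^w,-s_0).
\]

\subsection{Cohomology of the induced modules}
The space of functions $\wt V=\bigoplus_{r\ge0}(\log y)^rV$ is a
$(\fg,K,G(\A_f))$-module under right translation. Differentiation with respect
to $\log y$ is an equivariant surjection $\partial:\wt V\to\wt V$ with kernel
$V$. As a $(\fg,K)$-module, $\wt V=V_\infty[\log y]\otimes V_f$, and $\partial$
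acts on the first factor. The next computation is standard, cf.\
\cite[III.3.3]{bw}.

\begin{prop}\label{prop:ind}
The space $H^j(V_\infty)$ is a line for $j=q,q+1$, and $H^j(V_\infty^-)$ is a
line for $j=i,i+1$. Both vanish in all other degrees. Moreover
$H^j(\wt V)=0$ for $j\neq q$, and the inclusion $V\subset\wt V$ induces
$V_f\cong H^q(V)\cong H^q(\wt V)$.
\end{prop}

\begin{proof}
The modules $V_\infty$ and $V_\infty[\log y]$ are induced from
$F\otimes y^{s_0}\otimes U$, with $U=\C$ and $U=\C[t]$ respectively, where a
generator of $\fa$ acts on $U$ by $d/dt$. Shapiro's lemma \cite[III.2.5]{bw} and
the Hochschild--Serre spectral sequence compute their cohomology from
\[
H^r\big(\fa,\ (F\otimes H^j(\fn,E))^M\otimes y^{s_0+2}\otimes U\big).
\]
A non-trivial character of $\fa$, tensored with $U$, has no cohomology. By
\eqref{eq:kostant} the trivial character occurs exactly once, for $j=q$. So the
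answer is $H^{*-q}(\fa,U)$. For $U=\C$, $H^*(\fa,U)$ is a line in degrees $0$
and $1$. For $U=\C[t]$ it consists of the constants in degree $0$. The same
argument applies to $V_\infty^-$, with $j=i$.
\end{proof}

\subsection{The Eisenstein map}
By (E2) there is a surjection
\[
\varepsilon:\wt V\to\cA_\pi,\qquad
(\log y)^rf\mapsto\frac{d^r}{ds^r}\Big((s-s_0)\Eis(f,s)\Big)\Big|_{s=s_0}.
\]
It is equivariant: $(\log y)^rf$ is the $r$-th derivative of $f_s$ at $s_0$,
and we may differentiate the equivariance in (E1) with respect to $s$. The
submodule $\Pi=\varepsilon(V)$ is the space of residues.

By (E1), the constant term of $\varepsilon(h)$ is $\partial h$ plus an element
of $I(\pi^w,-s_0)[\log y]$. The latter space meets $\wt V$ trivially, because
either $s_0\ne0$, or $q=2$ and $F^w\not\cong F$. So the first component of the
constant term is an equivariant map $c:\cA_\pi\to\wt V$ with
$c\,\varepsilon=\partial$. It is onto, and its kernel is
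$\varepsilon(\ker\partial)=\Pi$. We obtain a commutative diagram with exact rows
\begin{equation}\label{eq:diagram}
\begin{array}{ccccccccc}
0&\to&V&\longrightarrow&\wt V&\xrightarrow{\ \partial\ }&\wt V&\to&0\\[2pt]
&&\big\downarrow\rlap{$\scriptstyle\varepsilon$}&&
\big\downarrow\rlap{$\scriptstyle\varepsilon$}&&\big\|\\[2pt]
0&\to&\Pi&\longrightarrow&\cA_\pi&\xrightarrow{\ c\ }&\wt V&\to&0.
\end{array}
\end{equation}

\subsection{An archimedean integral}
Let $\cM_v(s)$ be the local intertwining integral at a place $v$. The unit
vector $\xi=(e_1\wedge e_3)^{\otimes m}\in(\Lambda^2\C^4)^{\otimes m}$ is a
highest weight vector for $K$. It generates $W_m$ under $K$ and $[m,m]$ under
$M$. Let $\mathrm{pr}:W_m\to[m,m]$ be the orthogonal projection, and define
$\psi_s\in I_\infty([m,m],s)$ by $\psi_s(\kappa)=\mathrm{pr}(\kappa\xi)$ for
$\kappa\in K$. Under $K$ it generates a copy of $W_m$.

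\begin{prop}\label{prop:integral}
On $I_\infty([m,m],s)$ the integral $\cM_\infty(s)$ converges absolutely for
$\mathrm{Re}\,s>0$. For a suitable Haar measure,
\[
\big\langle(\cM_\infty(s)\psi_s)(w),\xi\big\rangle=\frac1{s(s+m+1)} .
\]
In particular, the image of $\cM_\infty(s)$ contains $W_m$.
\end{prop}

\begin{proof}
For $x\in\HH$ put $r=(1+|\alpha|^2+|\beta|^2)^{1/2}$. Then
\[
w\,n(x)\,w=\begin{pmatrix}1/r&\bar x/r\\0&r\end{pmatrix}\kappa,\qquad
\kappa=\frac1r\begin{pmatrix}1&-\bar x\\x&1\end{pmatrix}\in K,
\]
so $y(wn(x))=r^{-2}$. Every section is $O(y^{\mathrm{Re}\,s+2})$, which gives
the convergence. The minor of $\kappa\in U(4)$ in the rows and columns $1,3$ is
$(1+|\alpha|^2)/r^2$, and $\langle\kappa\xi,\xi\rangle$ is its $m$-th power.
With $u=|\alpha|^2$ and $v=|\beta|^2$ our integral is therefore
\[
\int_0^\infty\!\!\int_0^\infty\frac{(1+u)^m\,dv\,du}{(1+u+v)^{m+s+2}}
=\frac1{s+m+1}\int_0^\infty\frac{du}{(1+u)^{s+1}}=\frac1{s(s+m+1)}.\qedhere
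\]
\end{proof}

\subsection{The relevant poles}

\begin{prop}\label{prop:poles}
We have $\Pi\ne0$ if and only if $\sigma=\tau$ and one of the following holds:
\begin{enumerate}
\item[(R3)] $q=3$ and $\lambda=k\omega_2$, $k\geq0$. Then $s_0=1$ and $F=[m,m]$
with $m=k+1$.
\item[(R4)] $q=4$, $\lambda=0$ and $\sigma=\chi\circ\nu$. Then $s_0=2$ and
$F=[m,m]$ with $m=0$.
\end{enumerate}
In case {\rm(R4)}, $\Pi$ is spanned by $\chi\circ\det'$.
\end{prop}

We then say that $\pi$ is \emph{of type} (R3), respectively (R4).

\begin{proof}
By (E2) and (E3) we may assume $\sigma=\tau$. Then $F^w\cong F$, so the table
in \S\ref{sec:kostant} gives $q\ne2$ and $n_1=n_3$. It also shows that $s_0>1$
except in case (R3).

Let $f=\otimes f_v$ be spherical outside a finite set $S$ of places, which
contains those where $D$ ramifies. The Gindikin--Karpelevich formula \cite{lan}
gives, for $\mathrm{Re}\,s>2$ and suitable measures,
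\begin{equation}\label{eq:gk}
\cM(s)f_s=\ell(s)\,f^S_{-s}\otimes\bigotimes_{v\in S}\cM_v(s)f_{v,s},\qquad
\ell(s)=\frac{L^S(s,\sigma\times\check\sigma)}{L^S(s+1,\sigma\times\check\sigma)},
\end{equation}
where $f^S_{-s}$ is the normalized spherical vector outside $S$. If
$\dim\sigma>1$, then $\sigma$ agrees outside $S$ with a unitary cuspidal
representation of $GL_2(\A)$ \cite[Thm.~8.3]{gj}. Hence the Euler product
$L^S(s,\sigma\times\check\sigma)$ converges absolutely for $\mathrm{Re}\,s>1$
and has a pole at $s=1$ \cite[I, Thm.~5.3; II, Prop.~3.6]{js}. So $\ell$ is
holomorphic for $\mathrm{Re}\,s>1$ and has a pole at $1$. If $\dim\sigma=1$,
then
\[
\ell(s)=\frac{\zeta^S(s-1)\,\zeta^S(s)}{\zeta^S(s+1)\,\zeta^S(s+2)},
\]
whose only pole in $\mathrm{Re}\,s>1$ is a simple one at $s=2$.

Each $\cM_p(s)$ converges absolutely, and so is holomorphic, for
$\mathrm{Re}\,s>1$. Indeed, $\pi_p$ is unitary, so it suffices to bound
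$\int_{D_p}y(wn(x))^{s+2}dx$ for real $s>1$. At a split prime this is the
Gindikin--Karpelevich integral of the trivial representation, which converges
for $s>1$ to the Euler factor of the last display. At a ramified prime
$y(wn(x))=\max(1,|\nu(x)|_p)^{-1}$ and $\{|\nu(x)|_p\le t\}$ has volume
$O(t^2)$, so it converges even for $s>0$.

Thus a pole at $s_0>1$ requires $\dim\sigma=1$ and $s_0=2$. Then $F=[0,0]$, and
the table leaves only (R4).

Conversely, assume (R3) or (R4), so that $\ell$ has a pole at $s_0$. Take
$f_\infty=\psi_{s_0}$. For finite $p\in S$, let $f_p$ be supported on
$P(\Q_p)\,w\,n(\mathcal O_p)$ and equal to a fixed non-zero vector on
$w\,n(\mathcal O_p)$. Then $(\cM_p(s)f_{p,s})(1)$ is non-zero and independent of
$s$. By Proposition~\ref{prop:integral}, the value of \eqref{eq:gk} at
$(w,1)\in G(\R)\times G(\A_f)$ has a pole at $s_0$. Hence $\Pi\neq0$.

For the last assertion, twist by $\chi\circ\det'$ to reduce to $\chi=1$. Then
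$f_v$ transforms by the modulus character of $P(\Q_v)$. So $(\cM_v(2)f_v)(g)$ is
the invariant integral of $f_v$ over $P(\Q_v)\backslash G(\Q_v)$ and does not
depend on $g$. As $f^S_{-2}$ is constant too, the residue of \eqref{eq:gk} is
constant. By (E2), $\Pi$ is the trivial representation.
\end{proof}

\subsection{The four-dimensional complex}
Let $\pi$ be of type (R3) or (R4), and let $J$ be the image of
$\cM_\infty(s_0):V_\infty\to V_\infty^-$. We do not need to know that $J$ is
irreducible or unitary.

\begin{prop}\label{prop:four}
The space $H^j(J)$ is a line for $j=i,q+1$ and is zero otherwise. The map
$H^{q+1}(V_\infty)\to H^{q+1}(J)$ is bijective.
\end{prop}

\begin{proof}
For $j=0,\dots,4$ the $M$-module $\Lambda^j\fn$ is
\[
[0,0],\qquad[1,1],\qquad[2,0]\oplus[0,2],\qquad[1,1],\qquad[0,0].
\]
We claim that $F$ occurs in $\Lambda^j\fn\otimes E$ once for $j=i,q$ and not
otherwise, and that $W_m\subset\Lambda^i(\fg/\fk)\otimes E$. In case (R4) this
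is clear. In case (R3), $E$ is the $SL_4(\C)$-span of $(e_1\wedge e_3)^k$ in
$\Sym^k(\Lambda^2\C^4)$. The weights of $\Lambda^2\C^4$ are $(\pm1,\pm1)$, once
each, and $(0,0)$. So all weights $(a,b)$ of $E$ satisfy $a,b\le k$, and $(k,k)$
occurs once. Hence the weight $(k+1,k+1)$ does not occur in
$\Lambda^j\fn\otimes E$ for even $j$. It occurs exactly once, and as a highest
weight, for $j=1,3$ and in the $K$-module $(\fg/\fk)\otimes E$. This proves the
claim.

Now $\Lambda^j(\fg/\fk)\cong\Lambda^j\fn\oplus\Lambda^{j-1}\fn$ under $M$. By
Frobenius reciprocity, each of $C^*(V_\infty)$ and $C^*(V_\infty^-)$ consists
of four lines, in the degrees $i,\ i+1,\ q,\ q+1$. We have maps of complexes
\[
C^*(V_\infty)\twoheadrightarrow C^*(J)\hookrightarrow C^*(V_\infty^-).
\]
Consider the first differential $d:C^i\to C^{i+1}$. By
Proposition~\ref{prop:ind}, $H^i(V_\infty)=0$ and $H^i(V_\infty^-)\ne0$. So $d$
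is bijective for $V_\infty$ and zero for $V_\infty^-$. For $J$ it is then both
surjective and zero, whence $C^{i+1}(J)=0$. On the other hand $C^i(J)\ne0$,
because $J$ contains $W_m$ by Proposition~\ref{prop:integral}.

Finally, $\Lambda^j(\fg/\fk)\cong\Lambda^{5-j}(\fg/\fk)$ under $K$, so
$C^q(J)\cong C^{i+1}(J)=0$ and $C^{q+1}(J)\cong C^i(J)\ne0$. Thus $C^*(J)$
consists of two lines in the non-adjacent degrees $i$ and $q+1$, and it equals
its cohomology. The surjection of lines $C^{q+1}(V_\infty)\to C^{q+1}(J)$ is
bijective, and $C^{q+1}(V_\infty)=H^{q+1}(V_\infty)$ by
Proposition~\ref{prop:ind}.
\end{proof}

\subsection{The main theorem}
For $\pi\in\Phi_q$, let $\Omega_{hol}(\pi)$ be the space of those
$\varphi\in I_f(\pi,s_q)$ for which $\Eis(f_\infty\otimes\varphi,s)$ is
holomorphic at $s_q$ for all $f_\infty\in I_\infty(F_q,s_q)$.

\begin{thm}\label{thm:main}
Let $E$ have arbitrary highest weight $\lambda$. As a $G(\A_f)$-module, the
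Eisenstein cohomology of $G$ is given as follows.
\begin{enumerate}
\item For $q=2,3,4$,
\[
H^q_{Eis}(G,E)\cong\bigoplus_{\pi\in\Phi_q}\Omega_{hol}(\pi),
\]
and every class is represented by values of holomorphic Eisenstein series. Here
$\Omega_{hol}(\pi)$ is the full induced module $I_f(\pi,s_q)$, unless $\pi$ is
of type {\rm(R3)} or {\rm(R4)}, in which case it is a proper submodule.
\item If $\lambda=k\omega_2$ with $k\ge0$, then
\[
H^1_{Eis}(G,E)\cong\bigoplus_{\sigma_\infty\cong\Sym^{k+1}\C^2}
I_f(\sigma\otimes\sigma,1)/\Omega_{hol}(\sigma\otimes\sigma)\ \ne\ 0 .
\]
For all other $\lambda$, $H^1_{Eis}(G,E)=0$.
\item If $\lambda=0$, then
\[
H^0_{Eis}(G,E)\cong\bigoplus_{\dim\sigma=1}
I_f(\sigma\otimes\sigma,2)/\Omega_{hol}(\sigma\otimes\sigma)
\cong\bigoplus_\chi\chi_f\circ{\det}'\ \ne\ 0,
\]
where $\chi$ runs over the characters of $\Q^\times\R_{>0}\backslash\A^\times$.
For all other $\lambda$, $H^0_{Eis}(G,E)=0$.
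\item All classes in degrees $0$ and $1$ are represented by square-integrable
residues of Eisenstein series, and $H^j_{Eis}(G,E)=0$ for $j\ge5$.
\end{enumerate}
\end{thm}

\begin{proof}
We compute each summand of \eqref{eq:dec}. If $\pi$ is of neither type, then
$\Pi=0$ by Proposition~\ref{prop:poles}. So $\cA_\pi\cong\wt V$ by
\eqref{eq:diagram}, and by Proposition~\ref{prop:ind} its only cohomology is
$V_f=\Omega_{hol}(\pi)$, in degree $q$.

Let $\pi$ be of type (R3) or (R4). For $\mathrm{Re}\,s>2$ we have
$\cM(s)=\cM_\infty(s)\otimes\cM_f(s)$. Apply this to $\psi_s\otimes\varphi_s$
with $\varphi\in V_f$. By Proposition~\ref{prop:integral} and (E2), $\cM_f(s)$
continues to $\mathrm{Re}\,s>0$ with at most a simple pole at $s_0$. Its residue
$R$ is a $G(\A_f)$-map on $V_f$, and the residue of $\cM(s)$ is
$\cM_\infty(s_0)\otimes R$. By (E2), the constant term therefore identifies
$\varepsilon:V\to\Pi$ with
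\[
\cM_\infty(s_0)\otimes R:\ V_\infty\otimes V_f\to J\otimes R(V_f).
\]
In particular $\Omega_{hol}(\pi)=\ker R$, and $R\ne0$ because $\Pi\ne0$.

The connecting map $H^q(\wt V)\to H^{q+1}(V)$ of the upper row of
\eqref{eq:diagram} is bijective, since $H^q(V)\to H^q(\wt V)$ is onto and
$H^{q+1}(\wt V)=0$. It is a non-zero scalar on $V_f$, since that row is an
archimedean sequence tensored with $V_f$. By naturality and
Proposition~\ref{prop:four}, the connecting map of the lower row is a non-zero
multiple of $R$. So the long exact sequence of the lower row reduces to
\[
R(V_f)\cong H^i(\Pi)\xrightarrow{\ \sim\ }H^i(\cA_\pi)
\]
and
\[
0\to H^q(\cA_\pi)\to V_f\xrightarrow{\ R\ }R(V_f)\to H^{q+1}(\cA_\pi)\to0 ,
\]
all other terms being zero. Hence $H^i(\cA_\pi)\cong V_f/\Omega_{hol}(\pi)$ is
non-zero and comes from $\Pi$, while $H^q(\cA_\pi)\cong\Omega_{hol}(\pi)$. There
is no other cohomology.

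It remains to represent the classes of degree $q$, for arbitrary $\pi\in\Phi_q$.
Let $\varphi\in\Omega_{hol}(\pi)$. Since $\varepsilon$ kills
$V_\infty\otimes\varphi$, the map
\[
f_\infty\mapsto\varepsilon\big(\log y\cdot(f_\infty\otimes\varphi)\big)
=\Eis(f_\infty\otimes\varphi,s_0)
\]
is a $(\fg,K)$-map $V_\infty\to\cA_\pi$. Its composite with $c$ is
$f_\infty\mapsto f_\infty\otimes\varphi$. So it sends a generator of
$H^q(V_\infty)$ to the class corresponding to $\varphi$.

Now sum over $\pi$. The index set in (2) is non-empty by \S\ref{sec:induced},
and the second form of (3) is the last assertion of
Proposition~\ref{prop:poles}.
\end{proof}

\subsection{Comparison with the original statement}
Our $s$ is the parameter $d\chi=s\alpha_2$ of \cite{gro}. Our $F_3$ and $F_4$
are called $F_{w_2w_1w_3}$ and $F_{w_2w_1w_3w_2}$ there, and $F_2$ is
$F_{w_2w_3}$ if $c_3\ge c_1$ and $F_{w_2w_1}$ otherwise. The space of residual
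classes denoted $E^q_\pi(\Omega_{res})$ there is our
$H^{4-q}(\Pi)=H^{4-q}(\cA_\pi)$. With this dictionary Theorem~\ref{thm:main}
gives both cases of \cite[Thm.~3.2]{gro}, subject to the following remarks.

\begin{rem}
Two formulas in case (2) of the arXiv version of that theorem need correction.
In degree $3$ the parameter $c_1-c_2+c_3$ is a misprint for $c_1-c_2+c_3+1$, the
value in \cite[Table~2]{gro}. In degree $2$ the cohomology is said to vanish if
$c_1\ne c_3$, on the ground that the induced representation is unitary. But the
induction is unitary only if $s_2=|c_3-c_1|$ is zero. In fact $\Phi_2$ is never
empty, so $H^2_{Eis}(G,E)\ne0$ for every $\lambda$. For $\lambda=6\omega_1$, say,
this needs no study of poles: $s_2=3$ lies in the range of absolute convergence,
so \eqref{eq:diagram} and Proposition~\ref{prop:ind} already give non-zero
classes.
\end{rem}

\begin{rem}
In \cite{gro}, $\Omega_{hol}$ is defined by holomorphy of the Eisenstein series
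associated with a class. This has to be read, as we did, with $f_\infty$ running
through all of $V_\infty$. For $\pi$ of type (R3) or (R4) we saw that
$C^q(J)=0$. So the series formed from the values of a $q$-cocycle of $V_\infty$
are holomorphic at $s_0$ for every $\varphi\in V_f$. The resulting cochain,
however, is closed only if $R\varphi=0$. Mundy \cite{mundy} observes the same
phenomenon for groups with discrete series.
\end{rem}

\end{document}
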